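\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eA}{\mathbb A}
\newcommand{\two}{\mathbf 2}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Lax}{\mathrm{Lax}}
\newcommand{\Opl}{\mathrm{Opl}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\Cell}{\mathrm{Cell}}
\newcommand{\Cone}{\mathrm{Cone}}
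\newcommand{\op}{\mathrm{op}}
\newcommand{\TAlg}{T\text{-}\mathrm{Alg}}
\newcommand{\eTAlg}{T\text{-}\mathbb{A}\mathrm{lg}_l}
\newcommand{\lto}{\rightsquigarrow}
\DeclareMathOperator*{\colim}{colim}

\title{The Universal Property of Lax Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lax morphisms are obtained from strong ones by a localisation. One freely adjoins right adjoints, subject to Beck--Chevalley conditions, to those strong morphisms that have fully faithful right adjoints in the base. We prove this for every monad on an $(\infty,2)$-category with colax limits of arrows, and deduce a monadicity theorem for lax morphisms in that setting, with necessary and sufficient conditions. We then dispense with the monad and compute the localisation, by a calculus of fractions, for any functor preserving finite limits. As an application, lax monoidal functors of $\infty$-categories are the lax algebra morphisms for a monad, and the $(\infty,2)$-category they form has a universal property.
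\end{abstract}

\maketitle

\section{Introduction}

A symmetric monoidal $\infty$-category is an algebra for a monad, and a strong monoidal functor is a morphism of algebras. No formula for the monad is needed to see this, since the Barr--Beck--Lurie theorem \cite[4.7.3.5]{HA} reads it off from the forgetful functor. Lax monoidal functors arrive by a different route. They are defined as maps of $\infty$-operads, and the monad plays no part. Lax double functors and lax transformations likewise have definitions of their own. One would like a single notion of lax morphism, a way of recognising it in examples, and a way of constructing functors that act on lax morphisms.

For ordinary 2-categories the notion is supplied by two-dimensional monad theory \cite{BKP}, and the means of recognition by Bourke's monadicity theorem \cite{Bourke}. Bourke treats the strict and lax morphisms together, as an $\mathcal F$-category in the sense of Lack and Shulman \cite{LS}, and isolates two features. Adjunctions whose left adjoint is strict lift from the base, as Kelly had shown \cite{Kelly}, and each lax morphism has a colax limit with strict projections, as Lack had shown \cite{LackLimits}. From these he derives an orthogonality theorem, by writing down a diagonal filler on objects, 1-cells and 2-cells and checking that it is functorial. This method stops at dimension two. In homotopy theory there are infinitely many coherences to supply, and the local faithfulness of forgetful functors, which takes care of his 2-cells, fails. But his theorem does show that the strict morphisms know about the lax ones, and so it raises a more basic question: \emph{by what universal construction are the lax morphisms obtained from the strong ones?}

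We answer this question for $(\infty,2)$-categories. Call a morphism a \emph{reflection} if it has a right adjoint with invertible counit. Given a functor $U:\A\to\K$, let $\LL_U$ be the result of freely turning into reflections those morphisms of $\A$ which $U$ sends to reflections, subject to the Beck--Chevalley conditions that hold in $\K$. We call $\LL_U$ the \emph{lax localisation} of $U$. There are three main results.

The first, Theorem~\ref{thm:universal}, says that an $(\infty,2)$-category of tight and loose morphisms with colax limits is always a lax localisation of its tight part. It implies that if $T$ is a monad on an $(\infty,2)$-category $\K$ with colax limits of arrows, and $U:\TAlg_s\to\K$ is the forgetful functor from algebras and strong morphisms, then
\[
\TAlg_l\simeq\LL_U .
\]
So for a functor defined on strong morphisms, extending to lax morphisms is a property and not a structure. Unlike orthogonality, this describes the functors from $\TAlg_l$ to an arbitrary target.

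The second, Theorem~\ref{thm:monadicity}, is the monadicity theorem. A system of tight and loose morphisms over such a $\K$ consists of the strong and lax morphisms for a monad if and only if its tight part is monadic, it has colax limits, and it satisfies a form of doctrinal adjunction.

The third, Theorem~\ref{thm:fractions}, removes the monad. If $\A$ has finite limits and $U$ preserves them, then
\[
\LL_U(a,b)\simeq\colim_{c\to a}\A(c,b),
\]
a filtered colimit over the morphisms $c\to a$ that $U$ sends to reflections. Thus there is a computable notion of lax morphism relative to any left exact functor, and in the monadic case it is the expected one.

Several ideas here have precedents. The representation of a lax morphism by a span comes from \cite{Bourke}. Bourke and Garner \cite{BG} developed it, for ordinary categories, into a theory of weak maps relative to an algebraic weak factorisation system. Manuell and Sousa \cite{MS} give a calculus of lax fractions for ordinary 2-categories, and announce as an application that lax monoidal functors between strict monoidal categories arise by adjoining right adjoints. That case of our first result was therefore foreseen by them. For $(\infty,2)$-categories, the free adjoining of adjoints is studied by Abell\'an \cite{Abellan}, and lax-idempotent monads by Abell\'an and Blom \cite{AB}. We borrow from Cnossen, Lenz and Linskens \cite{CLL} the strategy of identifying a universal $(\infty,2)$-category through its representable functors. We know of no earlier monadicity theorem for lax morphisms beyond ordinary 2-categories. Since our statements are invariant under equivalence, they do not recover the strict isomorphisms of \cite{Bourke}. Nor do they have a separate case for pseudomorphisms, which are here the strong morphisms.

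The paper runs as follows. Section 2 constructs the lax morphisms for a monad, and Section 3 treats doctrinal adjunction and lax localisation. Section 4 concerns colax limits. Its last lemma produces, as a single Kan extension, all the coherences that cannot be written down by hand. The universal property follows in Section 5 and monadicity in Section 6. Section 7 contains the calculus of fractions, and deduces from it the existence of lax morphism classifiers. In Section 8 we identify the lax morphisms of monoidal $\infty$-categories, double $\infty$-categories and other Segal structures.

\section{Enhanced 2-categories in homotopy theory}

\subsection{Conventions}
From now on \emph{category} means $(\infty,1)$-category and \emph{2-category} means $(\infty,2)$-category. The classical notions will be called \emph{ordinary}. Uniqueness means contractibility of the space of choices, subcategories are replete, and we enlarge the universe whenever a 2-category needs to be small.

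A 2-category $\C$ has hom-categories $\C(x,y)$, an underlying category $\iota\C$ and an underlying space $\C^\simeq$. We write $\Map$ for mapping spaces, $\Fun(\X,\C)$ for the 2-category of functors and natural transformations, and $\Cat$ for the 2-category of categories. Limits are meant in the enriched sense. The free arrow, 2-cell and adjunction are $\two$, $\Cell$ and $\Adj$. Restriction along the collapse $\Cell\to\two$ identifies $\Map(\two,\C)$ with the space of invertible 2-cells of $\C$. A functor is \emph{locally conservative} if it reflects the invertibility of 2-cells.

\subsection{Enhanced 2-categories}
An \emph{enhanced 2-category} $\eA$ is an essentially surjective functor $j:\A_\tau\to\A_\lambda$. Morphisms of $\A_\tau$ are \emph{tight} and written $a\to b$. Those of $\A_\lambda$ are \emph{loose} and written $a\lto b$. We often omit $j$ from the notation. In the main examples $j$ is the inclusion of a wide, locally full sub-2-category, but we do not require this. Every $\mathcal F$-category of \cite{LS} is therefore an example.

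An \emph{enhanced functor} $H$ is a commutative square, with components $H_\tau$ and $H_\lambda$. A 2-category is regarded as enhanced by its identity functor.

\subsection{Lax and oplax transformations}
Let $\Lax(\X,\K)$ and $\Opl(\X,\K)$ be the 2-categories of functors and lax, respectively oplax, transformations. They are defined using the Gray tensor product \cite{GHL}. We follow the conventions of \cite{AGH} and need four facts.
\begin{enumerate}
\item[(G1)] The Gray product is associative, has the point as its unit, and preserves colimits in each variable. There are natural equivalences
\[
\Map(\Y,\Opl(\X,\K))\simeq\Map(\X\otimes\Y,\K)\simeq\Map(\X,\Lax(\Y,\K))
\]
and $\Opl(\Y,\Opl(\X,\K))\simeq\Opl(\X\otimes\Y,\K)$ \cite[\S2.2]{AGH}.
\item[(G2)] In both $\Lax(\X,\K)$ and $\Opl(\X,\K)$, a 2-cell is invertible when its components are. In both, $\Fun(\X,\K)$ is the wide, locally full sub-2-category of \emph{strong} transformations, meaning those whose naturality 2-cells are invertible \cite[\S2]{AGH}.
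\item[(G3)] A morphism of $\Lax(\Y,\K)$ has a right adjoint just when it is strong and its components have right adjoints \cite[Theorem B]{AGH}.
\item[(G4)] The hom-category of $\Opl(\two,\K)$ from $g:x\to x'$ to $f:a\to b$ is the comma category of triples $(p:x\to a,\ q:x'\to b,\ qg\Rightarrow fp)$ \cite[Corollary 3.4.10]{AM}.
\end{enumerate}

\subsection{Enhanced 2-categories of algebras}
A monad $T$ on a 2-category $\K$ is an algebra in its monoidal category of endofunctors. Equivalently, it is an action on $\K$ of the augmented simplex category $\Delta_+$, the one-element ordinal acting as $T$. We use the letter $T$ for every such action, and call maps of $\Delta_+$-modules \emph{linear}.

Let $M(\K)$ be the category of $T$-modules in $\iota\K$, in the sense of \cite{HA}. The construction $M$ preserves limits, and the forgetful functor $M(\K)\to\iota\K$ is conservative. The Eilenberg--Moore 2-category $\TAlg_s(\K)$ has underlying category $M(\K)$, and is characterised by
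\[
\Map(\X,\TAlg_s(\K))\simeq M(\Fun(\X,\K))^\simeq .
\]
A functor is \emph{monadic} if it has a left adjoint and its comparison with the Eilenberg--Moore 2-category is an equivalence.

Since $\Opl(\X,-)$ preserves products, $\Opl(\X,\K)$ is a module over the monoid $\Opl(\X,\Delta_+)$. Restricting along the diagonal $\Delta_+\to\Opl(\X,\Delta_+)$ makes it a $\Delta_+$-module, on which $T$ acts by postcomposition. This is functorial in $\X$ and $\K$. By their naturality, the inclusion of $\Fun(\X,\K)$ and the last equivalence of (G1) are linear.

The functor $\X\mapsto M(\Opl(\X,\K))^\simeq$ sends colimits to limits. As 2-categories form a presentable category, it is representable.

\begin{Definition}
The 2-category $\TAlg_l(\K)$ of \emph{algebras and lax morphisms} is defined by
\[
\Map(\X,\TAlg_l(\K))\simeq M(\Opl(\X,\K))^\simeq .
\]
Forgetting the module structure gives $U_l:\TAlg_l(\K)\to\K$. The inclusions of $\Fun(\X,\K)$ give $j:\TAlg_s(\K)\to\TAlg_l(\K)$. We write $\eTAlg$ for the resulting enhanced 2-category over $\K$.
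\end{Definition}

The objects are the algebras. Taking $\X=\two$, a morphism $(a,\alpha)\lto(b,\beta)$ consists of $f:a\to b$, a \emph{constraint} $\beta\circ Tf\Rightarrow f\circ\alpha$, and all higher coherences. For ordinary 2-monads the displayed formula is a theorem of Lack \cite{LackPs}, recalled in \cite[\S2.2]{LS}; we have turned it into a definition.

\begin{Lemma}\label{lem:sub}
Let $\K'\to\K$ be a linear inclusion of a sub-2-category. Then $M(\K')^\simeq\to M(\K)^\simeq$ is the inclusion of those modules for which the underlying object $a$ and the action $\alpha:Ta\to a$ lie in $\K'$.
\end{Lemma}
\begin{proof}
The inclusion induces a monomorphism between the operads that encode the two actions. So a module lifts, uniquely, just when $a$ and all the operations $T^na\to a$ lie in $\K'$. Each operation is the composite of $\alpha$ with a map $T^na\to Ta$ given by the action of $\Delta_+$.
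\end{proof}

\begin{Proposition}\label{prop:basic}
\begin{enumerate}
\item The functor $j$ is the inclusion of the wide, locally full sub-2-category of morphisms with invertible constraint.
\item There is an equivalence $\TAlg_l(\Opl(\X,\K))\simeq\Opl(\X,\TAlg_l(\K))$ over $\Opl(\X,\K)$, natural in $\X$ and $\K$. Under it the tight morphisms correspond to the transformations with tight components.
\item The functor $U_l$ is locally conservative.
\end{enumerate}
\end{Proposition}
\begin{proof}
(1) Apply Lemma~\ref{lem:sub} to $\Fun(\X,\K)\subseteq\Opl(\X,\K)$. It shows that a functor $\X\to\TAlg_l(\K)$ factors through $j$, uniquely, just when it sends each morphism to one with invertible constraint.

(2) By (G1), the space of functors from $\Y$ to either side is $M(\Opl(\X\otimes\Y,\K))^\simeq$. The constraint of a morphism on the left is a 2-cell of $\Opl(\X,\K)$, so by (G2) it is invertible just when its components are.

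(3) By (G1) and (G2), the functor $\Opl(\two,\K)\to\Opl(\Cell,\K)$ is the inclusion of the full sub-2-category of invertible 2-cells. By Lemma~\ref{lem:sub}, a functor $\Cell\to\TAlg_l(\K)$ whose underlying 2-cell is invertible therefore factors through $\two$.
\end{proof}

Reversing the 2-cells of $\K$ turns lax morphisms into colax ones. Each result below has a colax dual, which we do not state.

\section{Doctrinal adjunction and lax localisation}

\subsection{Reflections}
A commutative square $(t,g):p'\to p$, that is, an equivalence $pt\simeq gp'$, is \emph{exact} if $p'$ and $p$ have right adjoints $r'$ and $r$ and the mate $tr'\Rightarrow rg$ is invertible. We use the following facts from \cite{RV} and \cite[\S2.1]{EH}; see also \cite[Corollary 5.2.12]{AGH}.
\begin{enumerate}
\item[(A1)] Restriction to the left adjoint identifies $\Fun(\Adj,\C)$ with the locally full sub-2-category of $\Fun(\two,\C)$ on the left adjoints and exact squares.
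\item[(A2)] A morphism of $\Fun(\two,\C)$ has a right adjoint just when its two components have right adjoints and the naturality square between these components is exact.
\end{enumerate}

Recall that a \emph{reflection} is a morphism having a right adjoint with invertible counit. It is useful to express this without mentioning the unit. Given $m:e\to d$ in a 2-category, call $w:x\to e$ \emph{$m$-local} if the map between spaces of 2-cells
\[
\Map(u,wh)\to\Map(mu,mwh)
\]
is an equivalence for all $h:x'\to x$ and $u:x'\to e$. A local lift of a morphism $x\to d$ is unique if it exists.

The usual description of adjoints by universal arrows gives the following. The morphism $m$ is a reflection just when it has a local section $r$. In that case $r$ is the right adjoint, and the local morphisms are those of the form $rz$. A square $(t,g):p'\to p$ between reflections is exact just when $tr'$ is local, or equivalently when $t$ preserves local morphisms. In $\Cat$ it is enough to consider objects: a functor is a reflection just when each object has a local lift, and a square is exact just when it preserves local objects.

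\begin{Lemma}\label{lem:local}
Let $m:e\to d$ and $w:x\to e$, and assume that the limits mentioned exist.
\begin{enumerate}
\item If $mw$ is $m'$-local, then $w$ is $m$-local just when it is $m'm$-local.
\item A morphism into $d'\times_de$ is local for the projection to $d'$ if its component in $e$ is $m$-local.
\item If $m$ is a limit of morphisms $m_i$ in the slice over $d$, and the components of $w$ are $m_i$-local, then $w$ is $m$-local.
\item If $w$ is $m$-local, then it is local for the diagonal $e\to e\times_de$.
\item If $w$ is $m$-local, then each 2-cell $u\Rightarrow w$, seen as a morphism $x\to e^\two$, is local for $e^\two\to(e\times e)\times_{d\times d}d^\two$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By applying representables we may work with objects of categories. Then (1) is two out of three, and (2)--(4) hold because mapping spaces in a limit of categories are limits of mapping spaces. For (5), the map to be considered, on morphisms from $u_0\to u_1$ to $u\to w$, is
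\[
\Map(u_0,u)\times_{\Map(u_0,w)}\Map(u_1,w)\to\Map(u_0,u)\times_{\Map(mu_0,mw)}\Map(u_1,w).
\]
This is an equivalence since $w$ is local.
\end{proof}

\subsection{Doctrinal functors}
\begin{Definition}
An enhanced functor $H:\eA\to\mathbb B$ is \emph{doctrinal} if $H_\lambda$ is locally conservative, and each tight morphism that $H_\lambda$ sends to a reflection is a reflection in $\A_\lambda$.
\end{Definition}

This adapts the $l$-doctrinal functors of \cite{Bourke}. No faithfulness is assumed. Kelly's doctrinal adjunction \cite{Kelly} takes the following form.

\begin{Proposition}\label{prop:doctrinal}
A morphism of $\TAlg_l(\K)$ has a right adjoint just when it is tight and its underlying morphism has a right adjoint. In particular $\eTAlg\to\K$ is doctrinal.
\end{Proposition}
\begin{proof}
By (G1), the map $\Map(\Y,\Opl(\Adj,\K))\to\Map(\Y,\Opl(\two,\K))$ is
\[
\Map(\Adj,\Lax(\Y,\K))\to\Map(\two,\Lax(\Y,\K)).
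\]
By (A1) and (G3) this is the inclusion of the strong transformations whose components are left adjoints. So $\Opl(\Adj,\K)$ is the locally full sub-2-category of $\Opl(\two,\K)$ on the left adjoints and the squares with invertible 2-cell. By Lemma~\ref{lem:sub}, a functor $\two\to\TAlg_l(\K)$ extends to $\Adj$ just when the stated conditions hold. The last claim now follows from Proposition~\ref{prop:basic}(3).
\end{proof}

\subsection{Lax localisation}
Let $U:\A\to\K$ be any functor. A morphism of $\A$ is a \emph{$U$-reflection} if its image is a reflection. A square between $U$-reflections is \emph{$U$-exact} if its image is exact. A functor $\A\to\C$ is \emph{$U$-admissible} if it sends $U$-reflections to reflections and $U$-exact squares to exact squares.

\begin{Proposition}\label{prop:localisation}
There is an essentially surjective functor $\ell:\A\to\LL_U$ with the following properties, for every 2-category $\C$.
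\begin{enumerate}
\item The map $\Map(\LL_U,\C)\to\Map(\A,\C)$ is the inclusion of the $U$-admissible functors.
\item Given $G,G':\LL_U\to\C$, a natural transformation $G\ell\to G'\ell$ extends to one $G\to G'$ just when its naturality square at each $U$-reflection $p$ is an exact square $Gp\to G'p$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Push out along a copy of $\two\to\Adj$ for each $U$-reflection. Then push out along copies of $\Cell\to\two$, to invert the new counits and the mates of the $U$-exact squares. By (A1), the result satisfies (1). The corestriction of $\ell$ to its full image is admissible, so by (1) the identity of $\LL_U$ factors through this image. Hence $\ell$ is essentially surjective.

For (2), view the transformation as a functor $\A\to\Fun(\two,\C)$. The two evaluations preserve adjunctions and jointly reflect invertible 2-cells. So by (A2) this functor is admissible just under the stated condition. By the uniqueness in (1), its extension has source $G$ and target $G'$.
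\end{proof}

We call $\LL_U$ the \emph{lax localisation} of $U$. As $U$ is itself admissible, it extends uniquely to $\LL_U$.

We will apply this with $\C=\Cat^\op$, so we spell out that case. For a presheaf $G:\A^\op\to\Cat$ write $p^*=G(p)$. Call an arrow $z\to p^*w$ a \emph{unit} if it is a universal arrow from $z$ to $p^*$. If $G$ is admissible, then $p^*$ has a left adjoint $p_!$ for each $U$-reflection $p$. Moreover, for each $U$-exact square $(t,g):p'\to p$, the functor $t^*$ sends units for $p^*$ to units for $p'^*$. The condition in (2) says that the transformation preserves units for each such $p^*$.

\section{Colax limits and spans}

\subsection{Colax limits}
Let $f:a\lto b$ be a loose morphism of $\eA$. Write $\Cone_\lambda(x,f)$ for the comma category of \emph{cones}
\[
(p:x\lto a,\quad q:x\lto b,\quad \lambda:q\Rightarrow fp).
\]
Write $\Cone_\tau(x,f)$ for the category of \emph{tight cones}, obtained by taking $p$ in $\A_\tau(x,a)$ and $q$ in $\A_\tau(x,b)$.

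\begin{Definition}
A \emph{colax limit} of $f$ is a tight cone $(p_f,q_f,\lambda_f)$, with vertex $C_f$, that induces equivalences
\[
\A_\tau(x,C_f)\simeq\Cone_\tau(x,f)\quad\text{and}\quad\A_\lambda(x,C_f)\simeq\Cone_\lambda(x,f)
\]
for all $x$. We say that $\eA$ \emph{has colax limits} if each loose morphism has one.
\end{Definition}

When $j$ is a locally full inclusion, this asks for a colax limit in $\A_\lambda$ whose projections are tight and jointly detect tightness, as in \cite{LS}. For a 2-category it is the colax limit of an arrow.

\begin{Proposition}\label{prop:limits}
If $\K$ has colax limits of arrows, then $\eTAlg$ has colax limits.
\end{Proposition}
\begin{proof}
Put $\K'=\Opl(\two,\K)$. By (G4), the diagonal $D:\K\to\K'$ has a right adjoint $C$. Put $\LL=\TAlg_l(\K)$ and $\LL'=\TAlg_l(\K')$, and let $\bar D:\LL\to\LL'$ be induced by the linear functor $D$. By Proposition~\ref{prop:basic}(2), $\bar D$ is the diagonal $\LL\to\Opl(\two,\LL)$, and the tight morphisms of $\LL'$ are the squares with tight components. By (G4) again, it suffices to find a right adjoint $\bar C$ to $\bar D$ which preserves tight morphisms, and whose unit and counit have tight components. For then the equivalence $\LL(x,\bar Cf)\simeq\Cone_\lambda(x,f)$ restricts to the tight parts.

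Postcomposition turns $D\dashv C$ into an adjunction between $\Opl(\X,\K)$ and $\Opl(\X,\K')$, with linear left adjoint. By \cite[7.3.2.7, 7.3.2.13]{HA} this lifts to an adjunction
\[
D_\X:M(\Opl(\X,\K))\rightleftarrows M(\Opl(\X,\K')):C_\X ,
\]
whose unit and counit lie over the given ones. The same holds with $\Fun$ in place of $\Opl$. Because forgetting a module structure is conservative, the $C_\X$ commute with restriction along functors $\X'\to\X$, and with the inclusions of $\Fun$ into $\Opl$.

By Proposition~\ref{prop:basic}, $M(\Opl(\X,\K))$ is the category of functors $\X\to\LL$ and oplax transformations with tight components. The same goes for $\K'$, and $D_\X$ is composition with $\bar D$. Put $\bar C=C_{\LL'}(1_{\LL'})$. Compatibility with restriction gives $C_\X(X)\simeq\bar CX$ for each $X:\X\to\LL'$. Compatibility with $\Fun$ then shows that $\bar C$ preserves tight morphisms.

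The unit at $1_\LL$ and the counit at $1_{\LL'}$ are oplax transformations $1\to\bar C\bar D$ and $\bar D\bar C\to1$ with tight components. They lie over the unit and counit of $D\dashv C$, so they are strong by Proposition~\ref{prop:basic}(3). The components of the two triangle composites are tight and lie over equivalences, so they are equivalences. Therefore $\bar D\dashv\bar C$, as required.
\end{proof}

\subsection{Exact cones}
For the rest of this section $\eA$ has colax limits. Call a tight cone $(p,q,\lambda)$ over $f$ \emph{exact} if $p$ is a $j$-reflection, with right adjoint $r$ say, and $\lambda r$ is invertible. An exact cone thus presents $f$ as the fraction $qr$.

\begin{Lemma}\label{lem:cones}
Let $f:a\lto b$.
\begin{enumerate}
\item The limit cone over $f$ is exact.
\item Let $g:a'\to a$ be tight and $(p,q,\lambda)$ an exact cone over $fg$. Let $t$ be the tight morphism into $C_f$ induced by the cone $(gp,q,\lambda)$ over $f$. Then the square $(t,g):p\to p_f$ is $j$-exact.
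\end{enumerate}
\end{Lemma}
\begin{proof}
An object $(p,q,\lambda)$ of $\Cone_\lambda(x,f)$ is local for the projection to $\A_\lambda(x,a)$ just when $\lambda$ is invertible. This condition is stable under precomposition. So a loose morphism $s$ into $C_f$ is $p_f$-local just when $\lambda_fs$ is invertible. The cone $(1,f,1)$ now gives a local section $r_f$ of $p_f$, which proves (1). In (2), if $r$ is the right adjoint of $p$, then $\lambda_ftr\simeq\lambda r$ is invertible, so $tr$ is local.
\end{proof}

\subsection{A Kan extension}\label{sec:kan}
Fix an object $b$. We work in $\Fun(\A_\tau^\op,\Cat)$, with hom-categories $\Nat(-,-)$ and Yoneda embedding $y$. Let $Y=\A_\lambda(j-,b)$, and let $k:yb\to Y$ be given by $j$. Form the comma presheaf $E=k\downarrow Y$, with projections
\[
u:E\to yb,\qquad v:E\to Y .
\]
An object of $E(x)$ is a triple $(q:x\to b,\ g:x\lto b,\ q\Rightarrow g)$. In particular a tight cone $(p,q,\lambda)$ over $f:a\lto b$ determines the object $(q,fp,\lambda)$.

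Two properties of $v$ matter. Its components are cocartesian fibrations, the cocartesian arrows being those inverted by $u$. And its pullback along $f:ya\to Y$ is $\Cone_\tau(-,f)\to ya$, which is the map $yp_f:yC_f\to ya$.

\begin{Lemma}\label{lem:kan}
Let $G:\A_\tau^\op\to\Cat$ be $j$-admissible. Then $v^*:\Nat(Y,G)\to\Nat(E,G)$ has a left adjoint. An arrow $\theta:z\to v^*w$ is a unit just when, for each exact cone $(p,q,\lambda)$ over each $f:a\lto b$, its component
\[
z(q,fp,\lambda)\to w(fp)\simeq p^*w(f)
\]
is a unit for $p^*$.
\end{Lemma}
\begin{proof}
For $X\to Y$, let $v_X:E_X\to X$ be the pullback of $v$. Call $X\to Y$ \emph{good} if
\[
v_X^*:\Nat(X,G)\to\Nat(E_X,G)
\]
has a left adjoint, and restriction along each map $ya\to X$ preserves units. The restrictions $\Nat(X,G)\to G(a)$ along these maps are jointly conservative. So for good $X$, an arrow is a unit just when all its restrictions to representables are units. It follows that restriction along any map between good objects over $Y$ preserves units. We show in three steps that every $X\to Y$ is good.

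\emph{Representables.} If $X=ya$, mapping to $Y$ by $f$, then $v_X^*$ is $p_f^*:G(a)\to G(C_f)$. This has a left adjoint by Lemma~\ref{lem:cones}(1). Restriction along $g:a'\to a$ is given by the square $(t,g):p_{fg}\to p_f$. This is $j$-exact by Lemma~\ref{lem:cones}(2), so it preserves units.

\emph{The objects $\two\times ya$.} A map $X=\two\times ya\to Y$ is a 2-cell $f_0\Rightarrow f_1$. Write $p_i:C_i\to a$ for the projection from the colax limit of $f_i$. Pasting the 2-cell onto the limit cone over $f_0$ gives a tight $c:C_0\to C_1$ over $a$.

For each $x$, the functor $E_X(x)\to\two$ is a cocartesian fibration. Its fibres are the $\A_\tau(x,C_i)$, its transport functor is composition with $c$, and its cocartesian arrows are preserved by restriction in $x$. A cocartesian fibration over $\two$ is the mapping cylinder of its transport functor \cite{GHN}. Hence $E_X$ is the pushout of
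\[
\two\times yC_0\longleftarrow\{1\}\times yC_0\xrightarrow{\ yc\ }yC_1 .
\]
An object of $\Nat(E_X,G)$ is therefore a triple $(z_0,z_1,z_0\to c^*z_1)$ with $z_i\in G(C_i)$. The functor $v_X^*$ sends an arrow $\omega:w_0\to w_1$ of $G(a)$ to $(p_0^*w_0,p_1^*w_1,p_0^*\omega)$. The space of maps from the first triple to the second is
\begin{multline*}
\Map(z_0,p_0^*w_0)\times_{\Map(z_0,p_0^*w_1)}\Map(z_1,p_1^*w_1)\\
\simeq\Map(p_{0!}z_0,w_0)\times_{\Map(p_{0!}z_0,w_1)}\Map(p_{1!}z_1,w_1).
\end{multline*}
So $v_X^*$ has a left adjoint, whose value is the arrow $p_{0!}z_0\to p_{1!}z_1$ transposed to
\[
z_0\to c^*z_1\to c^*p_1^*p_{1!}z_1\simeq p_0^*p_{1!}z_1 .
\]
The unit is the pair of units for $p_0^*$ and $p_1^*$. Each map from a representable to $X$ factors through one of the two copies of $ya$, so $X$ is good by the first step.

\emph{Colimits.} Let $X=\colim X_i$ over $Y$, with each $X_i$ good. Pullback along a cocartesian fibration preserves colimits \cite{AF}, so $E_X=\colim E_{X_i}$. Thus $v_X^*$ is the limit of the functors $v_{X_i}^*$. These have left adjoints and the transition maps preserve units. By \cite[4.7.4.18]{HA}, $v_X^*$ has a left adjoint and restriction to each $X_i$ preserves units. Each object of $X(a)=\colim X_i(a)$ comes from some $X_i(a)$, so $X$ is good.

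The presheaves $ya$ and $\two\times ya$ jointly detect equivalences, so they generate the presentable category of presheaves under colimits. Hence every $X\to Y$ is good, and in particular so is $Y$. This proves the lemma with limit cones in place of exact cones. Finally, by Lemma~\ref{lem:cones}(2) with $g=1$, the component of $\theta$ at an exact cone is obtained from its component at the limit cone by restriction along a $j$-exact square. So it is a unit whenever the latter is.
\end{proof}

\section{The universal property}

We can now prove the central theorem. Monads play no part in it.

\begin{Theorem}\label{thm:universal}
Let $\eA$ be an enhanced 2-category with colax limits. Then the extension $\pi:\LL_j\to\A_\lambda$ of $j$ is an equivalence. In other words, a functor $\A_\tau\to\C$ extends along $j$ just when it is $j$-admissible, and the extension is then unique.
\end{Theorem}
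\begin{proof}
Both $\ell$ and $j$ are essentially surjective. So it suffices to show, for each $b$, that $\pi$ induces an equivalence from $G=\LL_j(\ell-,\ell b)$ to $Y=\A_\lambda(j-,b)$. We call this map $\pi$ as well. Both presheaves are restricted from $\LL_j$, hence admissible, and $\pi$ preserves units by Proposition~\ref{prop:localisation}(2).

Let $i:yb\to G$ be given by $\ell$, so that $\pi i\simeq k$. By Lemma~\ref{lem:kan} there are a natural transformation $\sigma:Y\to G$ and a unit
\[
\theta:iu\to\sigma v .
\]
For each exact cone $(p,q,\lambda)$ over $f$, the component $\ell q\to p^*\sigma(f)$ is a unit for $p^*$. We show that $\sigma$ is inverse to $\pi$.

\emph{Step 1: $\sigma(1_b)\simeq1_b$.} The cone $(1,1,1)$ over $1_b$ is exact, and a unit for an identity functor is invertible.

\emph{Step 2: $\sigma$ preserves units.} Let $p:c\to a$ be a $j$-reflection, with right adjoint $r$ and unit $\eta$, and let $f:c\lto b$. The unit for $p^*$ at $f\in Y(c)$ is $f\eta:f\to p^*(fr)$. We must show that $\sigma(f\eta)$ is a unit. Consider the tight cone
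\[
\big(pp_f,\ q_f,\ (f\eta p_f)\circ\lambda_f\big)
\]
over $fr$. Its first leg is a $j$-reflection, with right adjoint $r_fr$. The cone is exact, because $\lambda_fr_f$ and $\eta r$ are invertible and $p_fr_f\simeq1$.

In $E(C_f)$ there is an arrow from the object determined by the limit cone over $f$ to the object determined by this cone. Its image under $u$ is the identity, and its image under $v$ is $f\eta p_f$. By naturality, the component of $\theta$ at the new cone is the composite
\[
\ell q_f\xrightarrow{\ \theta\ }p_f^*\sigma(f)\xrightarrow{\ p_f^*\sigma(f\eta)\ }p_f^*p^*\sigma(fr).
\]
The first arrow is a unit for $p_f^*$, and the composite is a unit for $p_f^*p^*$. Therefore $\sigma(f\eta)$ is a unit for $p^*$.

\emph{Step 3: $\sigma\pi\simeq1$.} By Step 2 and Proposition~\ref{prop:localisation}(2), $\sigma$ extends to a transformation of presheaves on $\LL_j$. So $\sigma\pi$ is the restriction of an endomorphism of the representable $\LL_j(-,\ell b)$. It fixes $1_b$ by Step 1, so it is the identity by the Yoneda lemma.

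\emph{Step 4: $\pi\sigma\simeq1$.} Apply Lemma~\ref{lem:kan} with $Y$ in place of $G$. Since $\pi$ preserves units, $\pi\theta:ku\to\pi\sigma v$ is a unit for $v^*$. The canonical arrow $ku\to v$ of the comma presheaf is another. Indeed, its component at an exact cone is $\lambda:q\Rightarrow fp$, whose transpose $qr\Rightarrow fpr\simeq f$ is invertible. By the uniqueness of units, $\pi\sigma\simeq1_Y$.
\end{proof}

The analogue of Bourke's orthogonality theorem is now a formal consequence.

\begin{Corollary}\label{cor:orthogonal}
If $\eA$ has colax limits, then $j:\A_\tau\to\eA$ is left orthogonal to every doctrinal functor.
\end{Corollary}
\begin{proof}
Let $H:\mathbb B\to\mathbb C$ be doctrinal, and consider a lifting problem with sides $R:\A_\tau\to\mathbb B$ and $S:\eA\to\mathbb C$. A filler amounts to an extension of $R_\lambda:\A_\tau\to\B_\lambda$ along $j$, together with a compatible identification of its composite with $H_\lambda$ as $S_\lambda$. Since $H_\lambda R_\lambda\simeq S_\lambda j$ is $j$-admissible and $H$ is doctrinal, $R_\lambda$ is $j$-admissible. By Theorem~\ref{thm:universal} it has a unique extension. By the same theorem, applied with target $\C_\lambda$, the identification exists and is unique.
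\end{proof}

\begin{Corollary}\label{cor:determined}
If $\eA$ has colax limits and $H:\eA\to\K$ is a doctrinal functor to a 2-category, then $j$ exhibits $\A_\lambda$ as the lax localisation of $H_\tau$.
\end{Corollary}
\begin{proof}
The $j$-reflections are the $H_\tau$-reflections. Since $H_\lambda$ preserves mates and is locally conservative, the $j$-exact squares are the $H_\tau$-exact squares. So the two notions of admissibility agree.
\end{proof}

\section{Monadicity}

The Eilenberg--Moore comparison extends to loose morphisms with no assumption on the base.

\begin{Proposition}\label{prop:comparison}
Let $H:\eA\to\K$ be an enhanced functor to a 2-category. Suppose that $\eA$ has colax limits and that $H_\tau$ has a left adjoint, with induced monad $T$. Then the comparison $\A_\tau\to\TAlg_s(\K)$ extends uniquely to an enhanced functor $\eA\to\eTAlg$ over $\K$.
\end{Proposition}
\begin{proof}
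Combine Proposition~\ref{prop:doctrinal} and Corollary~\ref{cor:orthogonal}.
\end{proof}

\begin{Theorem}\label{thm:monadicity}
Let $\K$ be a 2-category with colax limits of arrows, and let $H:\eA\to\K$ be an enhanced functor. The following are equivalent.
\begin{enumerate}
\item There is a monad $T$ on $\K$ and an equivalence $\eA\simeq\eTAlg$ over $\K$.
\item $H_\tau$ is monadic, $\eA$ has colax limits, and $H$ is doctrinal.
\item $H_\tau$ is monadic, and $j$ exhibits $\A_\lambda$ as the lax localisation of $H_\tau$.
\end{enumerate}
When they hold, the extended comparison of Proposition~\ref{prop:comparison} is an equivalence.
\end{Theorem}
\begin{proof}
That (1) implies (2) follows from Propositions~\ref{prop:doctrinal} and~\ref{prop:limits}. That (2) implies (3) is Corollary~\ref{cor:determined}. In particular $\eTAlg$ satisfies (3) for every monad $T$ on $\K$.

Now assume (3), and let $T$ be the induced monad. The comparison $\A_\tau\to\TAlg_s(\K)$ is an equivalence over $\K$. So $\A_\lambda$ and $\TAlg_l(\K)$ are lax localisations of the same functor, and the comparison extends to an equivalence between them. This lies over $\K$, by the uniqueness of extensions, which proves (1). By uniqueness it is also the functor of Proposition~\ref{prop:comparison}.
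\end{proof}

Here is a typical use of the universal property.

\begin{Corollary}\label{cor:automatic}
Let $T$ be a monad on a 2-category $\K$ with colax limits of arrows, and let $S$ be a monad on any 2-category $\K'$. A functor $\TAlg_s(\K)\to S\text{-}\mathrm{Alg}_s(\K')$ lying over a functor $\K\to\K'$ extends uniquely to a functor $\TAlg_l(\K)\to S\text{-}\mathrm{Alg}_l(\K')$ lying over the same functor.
\end{Corollary}
\begin{proof}
Apply Corollary~\ref{cor:orthogonal}, using Proposition~\ref{prop:limits} for $T$ and Proposition~\ref{prop:doctrinal} for $S$.
\end{proof}

\section{Lax morphisms without monads}

Condition (3) of Theorem~\ref{thm:monadicity} suggests taking $\LL_U$ as the definition of the lax morphisms relative to an arbitrary functor $U$. To be of use, its hom-categories must be computable. In this section $\A$ has \emph{finite limits}, meaning a terminal object, pullbacks and cotensors with $\two$, and $U:\A\to\K$ preserves them. Nothing more is assumed, so $U$ need not be conservative or have an adjoint.

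\subsection{A calculus of fractions}
For $a\in\A$, let $\R_a$ be the following subcategory of $(\iota\A)_{/a}$. Its objects are the $U$-reflections $p_c:c\to a$. Its morphisms are those $t$ for which the square $(t,1_a)$ is $U$-exact. Write $r_c$ for the right adjoint of $Up_c$.

The category $\R_a$ has finite limits, computed as in the slice. For given a finite diagram in $\R_a$, the local sections $r_c$ are compatible, by their uniqueness. They define a section of the limit, which is local by Lemma~\ref{lem:local}(3). The same lemma shows that a morphism into the limit is $U$-exact if its components are. Hence $\R_a^\op$ is filtered.

\begin{Theorem}\label{thm:fractions}
There is an equivalence, natural in $b\in\A$,
\[
\colim_{c\in\R_a^\op}\A(c,b)\simeq\LL_U(\ell a,\ell b),
\]
which sends $q:c\to b$ to the composite of $\ell q$ with the right adjoint of $\ell p_c$. The functor $\ell$ preserves finite limits, and the enhanced 2-category $\ell:\A\to\LL_U$ is doctrinal over $\K$.
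\end{Theorem}

The formula is modelled on that of Gabriel and Zisman \cite{GZ}. Fix $a$, and put $F=\colim_c\A(c,-):\A\to\Cat$. Being a filtered colimit of representables, $F$ preserves finite limits. Write $[q]\in F(b)$ for the image of $q:c\to b$.

For any $G:\A\to\Cat$ we have $\Nat(F,G)\simeq\lim_{c\in\R_a}G(c)$. Suppose that $G$ is admissible. Then the full subcategories of $G(p_c)$-local objects are preserved by the transition functors, and each maps to $G(a)$ by an equivalence. As $\R_a$ has a terminal object, we conclude:
\begin{enumerate}
\item[($*$)] For each $x\in G(a)$ there is a unique $\sigma_x:F\to G$ such that $\sigma_x[1_a]\simeq x$ and each $\sigma_x[1_c]$ is $G(p_c)$-local.
\end{enumerate}
Taking $G$ to be $V=\K(Ua,U-)$ and $x$ to be the identity gives $\rho:F\to V$, with $\rho[q]\simeq Uq\circ r_c$. The main point is that local objects lift along $\rho$.

\begin{Lemma}\label{lem:lifting}
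Let $m:e\to d$ in $\A$, let $z\in F(d)$, and let $w:Ua\to Ue$ be a $Um$-local lift of $\rho z$. Then the fibre of
\[
F(e)^\simeq\to F(d)^\simeq\times_{V(d)^\simeq}V(e)^\simeq
\]
over $(z,w)$ is contractible, and its point $z'$ is $F(m)$-local.
\end{Lemma}
\begin{proof}
Write $z=[g]$ with $g:c\to d$, and form the pullback $c'=c\times_de$, with projection $g':c'\to e$. The morphism $(r_c,w):Ua\to Uc'$ is local over $Uc$ by Lemma~\ref{lem:local}(2), and so local over $Ua$ by Lemma~\ref{lem:local}(1). Thus $c'$ is an object of $\R_a$, with $r_{c'}\simeq(r_c,w)$, and $c'\to c$ is a morphism of $\R_a$. Hence $[g']$ is a point of the fibre.

Let $z'$ and $z''$ be points of the fibre. Since $F$ and $V$ preserve pullbacks, the space of paths from $z'$ to $z''$ is the analogous fibre for the diagonal $e\to e\times_de$, taken over $((z',z''),w)$. By Lemma~\ref{lem:local}(4), this is again an instance of the present lemma. By induction all iterated path spaces are non-empty, so the fibre is contractible.

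It remains to show that $z'$ is local. Let $n\in F(e)$ and $\phi:F(m)n\to F(m)z'$, and consider
\[
m':e^\two\to d'=(e\times e)\times_{d\times d}d^\two .
\]
The space of arrows $n\to z'$ over $\phi$ is the fibre of $F(e^\two)^\simeq\to F(d')^\simeq$ over $(n,z',\phi)$. It maps to the corresponding fibre for $V$, which is contractible because $w$ is local. The point of the latter is a 2-cell $\rho n\Rightarrow w$, and this is $Um'$-local by Lemma~\ref{lem:local}(5). By the first part of the lemma, applied to $m'$, the map between the two fibres is an equivalence. So the space of arrows over $\phi$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fractions}]
Let $p:e\to d$ be a $U$-reflection. For each $z\in F(d)$ the morphism $\rho z$ has a local lift, so by Lemma~\ref{lem:lifting} so does $z$. Thus $F(p)$ is a reflection. By the lemma and the uniqueness of local lifts, its local objects are exactly those whose image under $\rho$ is local. These are preserved by $U$-exact squares, so $F$ is admissible. Moreover each $[1_c]$ is local, since $\rho[1_c]\simeq r_c$.

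Put $G=\LL_U(\ell a,\ell-)$, and let $\sigma:F\to G$ be given by ($*$) at the identity. We claim that $\sigma$ preserves local objects for each $U$-reflection $p:e\to d$. In the notation of the lemma, the local lift of $[g]$ is $[g']$. The object $\sigma[1_{c'}]$ and its image $\sigma[1_c]$ are both local over $G(a)$. By Lemma~\ref{lem:local}(1), the first is therefore local over $G(c)$. By Lemma~\ref{lem:local}(2), the projection $c'\to c$ is a $U$-reflection and the pullback square from it to $p$ is $U$-exact. So $G(g')$ sends $\sigma[1_{c'}]$ to a local object. This object is $\sigma[g']$, which proves the claim.

By Proposition~\ref{prop:localisation}, both $F$ and $\sigma$ extend to $\LL_U$. The Yoneda lemma on $\LL_U$ gives $\pi:G\to F$ with $\pi(1)\simeq[1_a]$, and shows that $\sigma\pi\simeq1$. Being defined on $\LL_U$, the transformation $\pi$ preserves local objects. So $\pi\sigma$ and $1_F$ both satisfy ($*$) for $x=[1_a]$, and they agree. This proves the formula. Since each $\LL_U(\ell a,\ell-)$ preserves finite limits and $\ell$ is essentially surjective, $\ell$ preserves finite limits.

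By construction $\ell$ sends $U$-reflections to reflections, so it remains to show that $\LL_U\to\K$ is locally conservative. By ($*$), its action on hom-categories is $\rho$. An arrow of $F(b)$ is an object $z$ of $F(b^\two)$. If $\rho z$ is invertible, then it lifts along the image under $U$ of the diagonal $m:b\to b^\two$. The lift is local, since $Um$ is fully faithful. By Lemma~\ref{lem:lifting}, $z$ lifts along $F(m)$, so it is invertible.
\end{proof}

\subsection{Lax morphism classifiers}
A 2-category is \emph{presentable} if it has tensors and cotensors and its underlying category is presentable.

\begin{Corollary}\label{cor:classifier}
If $U:\A\to\K$ is a right adjoint between presentable 2-categories, then $\ell:\A\to\LL_U$ has a left adjoint.
\end{Corollary}
\begin{proof}
The argument given for finite limits shows that $\R_a$ has small limits. Let $\mathrm{Ref}$ be obtained from $\Adj$ by inverting the counit. By (A1), $\R_a$ is the pullback of
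\[
(\iota\A)_{/a}\to\iota\Fun(\two,\K)\leftarrow\iota\Fun(\mathrm{Ref},\K).
\]
These categories and functors are accessible, so $\R_a$ is accessible \cite[5.4.6.6]{HTT}. In particular it is locally small and has a small weakly initial set. Being complete, it has an initial object $Qa\to a$ \cite{NRS}. Theorem~\ref{thm:fractions} now gives $\LL_U(\ell a,\ell-)\simeq\A(Qa,-)$.
\end{proof}

Theorem~\ref{thm:monadicity} transfers these results to monads. If $\K$ has finite limits, then the lax morphisms for any monad on $\K$ are given by the formula of Theorem~\ref{thm:fractions}. If $\K$ and $\TAlg_s(\K)$ are presentable, then $\TAlg_s(\K)\to\TAlg_l(\K)$ has a left adjoint. For ordinary 2-monads the latter is a basic theorem of Blackwell, Kelly and Power \cite{BKP}.

\section{Examples and applications}

\subsection{Segal structures}
Most of the lax morphisms of higher algebra are defined as functors between cocartesian fibrations that preserve only some of the cocartesian arrows. We treat these all at once.

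Let $\OO$ be a small category and $I$ a wide subcategory. Let $\B\subseteq\Fun(I,\Cat)$ be a full sub-2-category, closed under cotensors, whose underlying category is an accessible localisation. Define a locally full sub-2-category $\A_\lambda$ of $\Cat_{/\OO}$ as follows. Its objects are the cocartesian fibrations whose restriction to $I$ is classified by an object of $\B$. Its morphisms are the functors over $\OO$ that preserve the cocartesian arrows lying over $I$. A morphism is tight if it preserves all cocartesian arrows. Restricting to $I$ and straightening gives an enhanced functor $H:\eA\to\B$.

\begin{Theorem}\label{thm:segal}
There is a monad $T$ on $\B$ such that $\eA\simeq\eTAlg$ over $\B$.
\end{Theorem}
\begin{proof}
The base $\B$ has finite limits, and so colax limits of arrows. We verify condition (2) of Theorem~\ref{thm:monadicity}.

\emph{$H_\tau$ is monadic.} By straightening, $\A_\tau$ is the pullback of $\B$ along the restriction $\Fun(\OO,\Cat)\to\Fun(I,\Cat)$. So $\iota H_\tau$ is a right adjoint between presentable categories \cite[5.5.3.18]{HTT}. It is conservative because $I$ is wide. The colimit in $\Fun(\OO,\Cat)$ of an $H_\tau$-split simplicial object restricts to the split colimit, which lies in $\B$. Thus $\iota H_\tau$ is monadic by \cite[4.7.3.5]{HA}.

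To pass to 2-categories, note that a functor between categories is an equivalence if it induces equivalences on the spaces of objects and of arrows. Since $H_\tau$ preserves cotensors with $\two$, the left adjoint is therefore an enriched one. The Eilenberg--Moore comparison also preserves these cotensors, and is an equivalence on underlying categories. For the same reason it is an equivalence.

\emph{$\eA$ has colax limits.} Let $f:X\lto Y$. Its colax limit $C$ in $\Cat_{/\OO}$ is the fibrewise comma category. This has objects $(x,y,y\to fx)$, with the arrow lying in a single fibre. The space of maps from $(x,y,y\to fx)$ to $(x',y',y'\to fx')$ over a given arrow $s$ of $\OO$ is
\[
\Map_s(x,x')\times_{\Map_s(y,fx')}\Map_s(y,y').
\]
So an arrow of $C$ is cocartesian if its images in $X$ and $Y$ are. There are enough such arrows: given cocartesian arrows $x\to s_!x$ and $y\to s_!y$, the composite $y\to fx\to f(s_!x)$ factors through an arrow $s_!y\to f(s_!x)$ in the fibre.

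Hence $C$ is a cocartesian fibration, and the two projections preserve and jointly reflect cocartesian arrows. They are therefore tight, and they jointly detect both the tight and the loose morphisms among the functors over $\OO$. The same argument over $I$ shows that the restriction of $C$ is the colax limit of $Hf$ in $\Fun(I,\Cat)$, which lies in $\B$.

\emph{$H$ is doctrinal.} A natural transformation over $\OO$ is invertible if it is so on each fibre, so $H_\lambda$ is locally conservative. Let $p$ be tight, with $Hp$ a reflection. Then $p$ preserves cocartesian arrows and has a right adjoint on each fibre. So it has a right adjoint $r$ in $\Cat_{/\OO}$, by the dual of \cite[7.3.2.6]{HA}. By the uniqueness of adjoints in $\Cat_{/I}$, the restriction of $r$ is the given right adjoint of $Hp$. Thus $r$ is loose, and the counit is invertible.
\end{proof}

An algebraic pattern $\OO$ in the sense of Chu and Haugseng \cite{CH} gives an example. Take $I$ to be the inert morphisms, and $\B$ to consist of the functors that are right Kan extended from the elementary objects. Then $\B\simeq\Fun(\OO^{\mathrm{el}},\Cat)$, and $\A_\tau$ is the 2-category of Segal $\OO$-objects in $\Cat$. This covers monoidal categories over any operad, with their lax monoidal functors, and double categories with their lax double functors. For another example, take $I=\OO^\simeq$ and $\B=\Fun(I,\Cat)$. Then the lax morphisms are all the functors over $\OO$ between cocartesian fibrations. For a related result about ordinary 2-categories and enhanced sketches, see Ko \cite{Ko}.

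\subsection{Symmetric monoidal categories}
When $\OO$ is the category of finite pointed sets, the base is $\Cat$ and the loose morphisms are the maps of operads. Write $\mathrm{SMC}_s$ and $\mathrm{SMC}_l$ for the 2-categories of symmetric monoidal categories with strong, respectively lax, symmetric monoidal functors. Theorems~\ref{thm:segal} and~\ref{thm:monadicity} give the following.

\begin{Corollary}
Lax symmetric monoidal functors in the sense of \cite{HA} are the lax morphisms for the free symmetric monoidal category monad. A functor $\mathrm{SMC}_s\to\C$ extends to $\mathrm{SMC}_l$ just when the following conditions hold, and the extension is then unique.
\begin{enumerate}
\item Each strong monoidal functor whose underlying functor has a fully faithful right adjoint is sent to a reflection.
\item Each square between two such functors whose underlying square is exact is sent to an exact square.
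\end{enumerate}
\end{Corollary}

In particular, any two constructions of lax monoidal functoriality that agree on strong monoidal functors, as functors of 2-categories, are canonically equivalent.

\subsection{Ordinary 2-monads}
Finally, let $T$ be a strict 2-monad on a strict 2-category with colax limits of arrows. Consider the ordinary $\mathcal F$-category of strict algebras, strict morphisms and lax morphisms. It has colax limits \cite{LackLimits}, and these are colax limits in our sense, because comma categories of ordinary categories are invariant under equivalence. Its forgetful functor is locally conservative, and so is doctrinal by \cite{Kelly}.

By Corollary~\ref{cor:determined}, the ordinary 2-category of lax morphisms is the lax localisation of the forgetful functor on strict morphisms. This universal property holds among all $(\infty,2)$-categories, so adjoining the right adjoints creates no higher cells. For the 2-monad of strict monoidal categories, restricting the targets to bicategories gives the description of lax monoidal functors announced in \cite{MS}.

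\end{document}
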